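\documentclass[11pt]{amsart}
\usepackage{a4wide,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Kin}{\cK_{\mathrm{in}}}
\newcommand{\Kout}{\cK_{\mathrm{out}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Absence of flat quantum spin Hall bands]{Absence of flat quantum spin Hall bands for non-periodic finite range operators over $\ZZ^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time reversal invariant finite range operators on $\ell^2(\ZZ^2;\CC^N)$, assuming neither periodicity nor ergodicity. We prove that the projection onto an isolated eigenvalue, i.e.\ an exactly flat band, has vanishing $\ZZ_2$ index. Hence disorder and aperiodic order cannot circumvent the no-go theorem for flat quantum spin Hall bands. The result follows from a quantitative one: an exponentially decaying projection with non-trivial index has at least $cL\log L$ entanglement levels in every large square of side $L$. We deduce a uniform lower bound on the width of quantum spin Hall bands, and we treat tensor network states and frustration-free models of free fermions.
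\end{abstract}

\maketitle

\section{Introduction}

Our subject is the topology of infinitely degenerate eigenvalues of discrete operators in the plane. We consider a selfadjoint operator of finite range over $\ZZ^2$ whose coefficients may vary arbitrarily from site to site. An isolated eigenvalue of infinite multiplicity is called a \emph{flat band}. For ergodic operators it shows up as a jump of the \emph{integrated density of states}. The projection onto a flat band has a Chern number and, in the presence of an odd time reversal symmetry, a $\ZZ_2$ index \cite{KM,SB,KK16}, which detects the quantum spin Hall effect. Landau levels show that in the continuum both can be non-zero.

For periodic lattice operators of finite range they cannot. Chen, Mazaheri, Seidel and Tang \cite{CMST} proved this for the Chern number, see also \cite{DR}, and posed the $\ZZ_2$ case as a problem. It is covered by Read's theorem for all symmetry classes \cite{Read}. These proofs rest on the Bloch transform and on the algebra of Laurent polynomials. Without periodicity, Sathe and Roy \cite{SR} showed that the Chern numbers vanish if \emph{all} bands are flat. Recently Bachmann, Du and Fraas \cite{BDF} proved that a filled flat band of a finite range free fermion model has zero Hall conductance.

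\smallskip

The last two results say nothing about time reversal invariant bands, whose Hall conductance is zero in any case. To our knowledge it has remained open whether a non-periodic operator of finite range can have a flat band with non-trivial $\ZZ_2$ index. We show that it cannot. The difficulty is that this index is a parity, with no trace formula and no St\v{r}eda formula to estimate it by.

Two properties of a flat band drive the proof. The first we take from the work of Gruber, Lenz and Veseli\'c \cite{GLV} on the integrated density of states of quantum graphs. Cutting an operator along the boundary of a box is a perturbation whose rank is of the order of the boundary. Spectral counts therefore change by a boundary term only, and up to such a term an eigenspace splits into eigenfunctions supported inside and outside the box; see also \cite{KLS}. In \cite{GLV} the point is that this bound is uniform in the energy. We use that it is uniform in a different parameter: it survives when the eigenspace is multiplied by an arbitrary positive weight. The second property is exponential decay of the projection, which survives when the logarithm of the weight has small slope.

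Positive weights respect time reversal. We average over a three-parameter family of them and find one for which the weighted projection almost commutes with the insertion of a flux quantum. Then the index is zero. The shape of the argument was suggested by two facts about periodic objects, neither of which is used: the bound of the Berry curvature by the quantum metric \cite{Roy}, and the area bound for amoebas \cite{PR}.

\bigskip

Section \ref{s-MR} introduces the operators and contains the results. The consequences of cutting out a box are collected in Section \ref{s-FR}. Section \ref{s-AV} carries out the average over weights, and Section \ref{s-PR} derives the results from it. Section \ref{s-FF} translates them to free fermion systems. Examples, including one which shows the need for exponential decay, form Section \ref{s-EX}.

\section{Model and results}\label{s-MR}

We work on $\ell^2(\ZZ^2;\CC^N)$. An operator $A$ has $N\times N$ blocks $A(x,y)$. It has \emph{range} $R$ if $A(x,y)=0$ for $|x-y|>R$, where $|\cdot|$ is the Euclidean norm. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms, and $\langle A,B\rangle=\Tr A^*B$. Scalar functions are identified with multiplication operators. All projections called $P$ or $\Pi$ are orthogonal.

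A \emph{time reversal} is an antiunitary operator $\Theta$ with $\Theta^2=-1$ which acts site by site. It commutes with all real-valued functions.

\begin{dfn}
Let $K\ge1$ and $0<a\le1$. A projection $P$ is \emph{$(K,a)$-local} if
\[
\|P(x,y)\|\le Ke^{-a|x-y|}\qquad\text{for all }x,y\in\ZZ^2 .
\]
It is \emph{local} if this holds for some $K$ and $a$.
\end{dfn}

For $x\in\RR^2$ let $2\pi\alpha(x)\in[0,2\pi)$ be the polar angle, with $\alpha(0)=0$, and put $U=e^{2\pi i\alpha}$. For a projection $P$ and a function $V$ of modulus one set
\[
T(P,V):=PVP+1-P .
\]
If $P$ is local, then $T(P,U)$ is Fredholm. Its Fredholm index $\ind P$ is, up to sign, the Chern number of $P$ \cite{ASS,BES}. If $P$ also commutes with a time reversal, its \emph{$\ZZ_2$ index} \cite{SB,KK16} is
\[
\ind_2P:=\dim\ker T(P,U)\mod 2 .
\]
This is the standard extension of the Kane--Mele invariant to non-periodic systems. We call a local projection \emph{non-trivial} if $\ind P\ne0$, or if it commutes with a time reversal and $\ind_2P=1$.

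\begin{ass}\label{ass}
$H$ is a bounded selfadjoint operator of range $R\ge1$.
\end{ass}

Spectral projections of $H$ onto intervals with endpoints in the resolvent set are local, by the Combes--Thomas estimate \cite{CT}. The constants $K$ and $a$ depend only on $R$, on an upper bound for $\|H\|$ and on a lower bound for the distance of the endpoints to the spectrum. Here is our main result.

\begin{thm}\label{t-flat}
Let $H$ satisfy Assumption \ref{ass} and let $P$ be the projection onto $\ker(H-E)$. Suppose that $E$ is isolated in the spectrum or, more generally, that $P$ is local. If $P$ commutes with a time reversal, in particular if $H$ does, then $\ind_2P=0$.
\end{thm}

Theorem \ref{t-flat} comes from an estimate which does not involve $H$. Let $\chi$ be the indicator function of a finite set $\Lambda$. The eigenvalues of $\chi P\chi$ in $(0,1)$ are known as the \emph{entanglement levels} of $P$ in $\Lambda$. We always count them with multiplicity.

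\begin{thm}\label{t-levels}
Given $K$ and $a$, there are $c>0$ and $L_0$ with the following property. Let $P$ be $(K,a)$-local and non-trivial, and let $\Lambda$ be a translate of $\{-L,\dots,L\}^2$ with $L\ge L_0$. Then $P$ has at least $cL\log L$ entanglement levels $\xi$ in $\Lambda$ with $\xi(1-\xi)\ge e^{-L}$.
\end{thm}

\begin{rem}
(a) The case $\ind P\neq0$ is included in Theorem \ref{t-levels} because it needs no extra work. It implies that flat bands have Chern number zero, a conclusion for which we refer to \cite{BDF} and claim no novelty.

(b) It is well known that topological insulators have gapless entanglement spectrum \cite{Fid}. Theorem \ref{t-levels} shows that the number of levels cannot be proportional to the perimeter. We do not know whether the order $L\log L$ is optimal.

(c) Our results concern one-particle operators in the plane. We make no claim about interacting systems or higher dimensions.
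\end{rem}

The first of two corollaries shows that flatness cannot even be approached, however the coefficients are chosen.

\begin{cor}\label{c-width}
For all $N$, $R$ and $\gamma>0$ there is $\delta\in(0,\gamma/2]$ such that the following holds. Let $H$ satisfy Assumption \ref{ass}, commute with a time reversal and have norm at most one. If $H$ has no spectrum in $\{\lambda:\delta<|\lambda-E|<\gamma\}$, then its spectral projection onto $[E-\delta,E+\delta]$ has $\ZZ_2$ index zero.
\end{cor}

\begin{cor}\label{c-gaps}
Let $H$ satisfy Assumption \ref{ass} and commute with a time reversal. Let $\lambda<\lambda'$ lie in the resolvent set. If the spectral projections onto $(-\infty,\lambda]$ and $(-\infty,\lambda']$ have different $\ZZ_2$ indices, then the spectrum of $H$ in $(\lambda,\lambda')$ is an infinite set.
\end{cor}

For an ergodic family this means that the integrated density of states cannot pass from a trivial gap to a quantum spin Hall gap by finitely many jumps alone.

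\section{Finite rank perturbations}\label{s-FR}

We first record that the indices do not see perturbations of finite rank. We then study the effect of cutting a projection along the boundary of a finite set. The first lemma goes back to \cite{AS}; see \cite{SB} for this form.

\begin{lem}\label{l-parity}
On the set of Fredholm operators with $\Theta T\Theta^{-1}=T^*$, the parity of $\dim\ker T$ is locally constant in norm. In particular, it is invariant under compact perturbations within this set.
\end{lem}

\begin{proof}
The antilinear map $\Theta T$ commutes with $T^*T$ and satisfies $(\Theta T)^2=-T^*T$. Thus every positive eigenvalue of $T^*T$ of finite multiplicity has even multiplicity. Choose $\varepsilon>0$ such that $T^*T$ has no spectrum in $(0,2\varepsilon]$. For $T'$ near $T$, the spectral subspace of $T'^*T'$ for $[0,\varepsilon]$ has dimension $\dim\ker T$. This dimension is congruent to $\dim\ker T'$ modulo $2$. For a compact perturbation, use the segment joining the two operators.
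\end{proof}

A \emph{flux function} is a function $V$ of modulus one which agrees outside a finite set with $e^{2\pi i\beta(\alpha)}$, where $\beta\colon[0,1]\to\RR$ is continuous, $\beta(0)=0$ and $\beta(1)=1$.

\begin{lem}\label{l-obstruction}
Let $P$ be local and non-trivial, and let $P'$ be a projection such that $P'-P$ has finite rank. Assume that $P'$ commutes with every time reversal that commutes with $P$. Then $\|[P',V]\|\ge1$ for every flux function $V$.
\end{lem}

\begin{proof}
For fixed $z$ we have $V(x+z)-V(x)\to0$ as $|x|\to\infty$. As $P$ is a norm limit of finite range operators, $[P,V]$ is compact, and so is $[P',V]$. For $T=T(P',V)$ we have
\begin{equation}\label{e-TT}
T^*T=1-P'V^*(1-P')VP',\qquad TT^*=1-P'V(1-P')V^*P'.
\end{equation}
Hence $T$ is Fredholm, and $\Theta T\Theta^{-1}=T^*$ if $\Theta$ commutes with $P'$.

Deforming $\beta$ linearly to the identity and making a change of finite rank, we connect $T$ to $T(P,U)$ by a path of such operators. By homotopy invariance of the Fredholm index, or by Lemma \ref{l-parity}, $T$ is not invertible. But if $\|[P',V]\|<1$, then both operators in \eqref{e-TT} are invertible, and so is $T$.
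\end{proof}

Let $\Lambda$ be finite, with indicator $\chi$, and let $\cK$ be the range of a projection $P$. Denote by $\Kin$ and $\Kout$ the subspaces of those elements of $\cK$ which are supported in $\Lambda$ and in its complement. Put
\[
k(P,\Lambda):=\dim\cK/(\Kin\oplus\Kout).
\]
Part (b) of the next lemma is the dimension count by which \cite{GLV,KLS} produce compactly supported eigenfunctions.

\begin{lem}\label{l-cut}
\textup{(a)} $k(P,\Lambda)$ is the number of entanglement levels of $P$ in $\Lambda$.

\textup{(b)} If $\cK=\ker(H-E)$, then $k(P,\Lambda)\le\rank[H,\chi]$. If $H$ satisfies Assumption \ref{ass} and $\Lambda$ is a translate of $\{-L,\dots,L\}^2$ with $L\geq1$, then $\rank[H,\chi]\le24NRL$.
\end{lem}

\begin{proof}
(a) The operator $\chi P\chi$ has rank $\dim\chi\cK=\dim\cK/\Kout$, and its eigenspace for the eigenvalue $1$ is $\Kin$.

(b) For $\psi\in\cK$ we have $(H-E)\chi\psi=[H,\chi]\psi$. If this vanishes, then $\chi\psi\in\cK$, that is, $\psi\in\Kin\oplus\Kout$. Finally, $\rank[H,\chi]\le2\rank\chi H(1-\chi)$, and at most $4R(2L+1)$ sites of $\Lambda$ are within distance $R$ of the complement.
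\end{proof}

Levels very close to $0$ or $1$ can be removed without destroying locality. From now on, $C$ denotes constants which depend only on $K$ and $a$.

\begin{lem}\label{l-round}
Let $P$ be $(K,a)$-local and $\Lambda=\{-L,\dots,L\}^2$, $L\ge2$. There is a $(C,a/12)$-local projection $\widetilde P$ such that $\widetilde P-P$ has finite rank, $\widetilde P$ commutes with every time reversal that commutes with $P$, and $k(\widetilde P,\Lambda)$ is the number of entanglement levels of $P$ in $\Lambda$ with $\xi(1-\xi)\ge e^{-L}$.
\end{lem}

\begin{proof}
Put $X=\chi P\chi$ and $Y=(1-\chi)P\chi$, so that $Y^*Y=X-X^2$. Choose orthonormal eigenvectors $e_i$ of $X$ for the levels $\xi_i$ with $\sigma_i^2:=\xi_i(1-\xi_i)<e^{-L}$. The vectors $e_i'=Ye_i/\sigma_i$ are orthonormal and vanish on $\Lambda$. From $P^2=P$ we get
\[
Pe_i=\xi_ie_i+\sigma_ie_i',\qquad Pe_i'=\sigma_ie_i+(1-\xi_i)e_i'.
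\]
On the plane spanned by $e_i,e_i'$ let $\widetilde P$ project onto $e_i$ if $\xi_i>1/2$, and onto $e_i'$ if $\xi_i<1/2$. On the orthogonal complement of these planes let $\widetilde P=P$. This removes exactly the levels $\xi_i$.

On the $i$-th plane, $\widetilde P-P$ has the matrix $\left(\begin{smallmatrix}\eta_i&-\sigma_i\\-\sigma_i&-\eta_i\end{smallmatrix}\right)$ with $|\eta_i|=\min(\xi_i,1-\xi_i)\le2\sigma_i^2$. Consequently $\|\widetilde P-P\|\le\sqrt2\,e^{-L/2}$ and
\[
\widetilde P-P=A_1-YA_2-A_2Y^*-YA_3Y^*,
\]
where $A_1,A_2,A_3$ are real functions of $X$ which vanish at $0$ and are bounded by $2$. This formula gives the claim about time reversals.

Let $d(x)$ be the distance from $x$ to $\Lambda$. Since $\sum_{y\in\Lambda}\|P(x,y)\|\le Ce^{-ad(x)/2}$, the formula also gives $\|(\widetilde P-P)(x,y)\|\le Ce^{-a(d(x)+d(y))/2}$. Take the geometric mean with the norm bound and use $|x-y|\le d(x)+d(y)+3L$ and $a\le1$. This yields
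\[
\|(\widetilde P-P)(x,y)\|\le Ce^{-L/4-a(d(x)+d(y))/4}\le Ce^{-a|x-y|/12}.\qedhere
\]
\end{proof}

\section{An abstract averaging theorem}\label{s-AV}

This section contains the central step. No symmetry and no index enters it. We fix a $(K,a)$-local projection $P$ with range $\cK$ and a finite set $\Lambda$ with indicator $\chi$, and we write $k=k(P,\Lambda)$.

A \emph{weight} is a finitely supported function $f\colon\ZZ^2\to\RR$. Let $P_f$ be the projection onto $e^f\cK$. Explicitly,
\begin{equation}\label{e-Pf}
P_f=e^fP\,(Pe^{2f}P)^{-1}Pe^f ,
\end{equation}
with the inverse taken on $\cK$. In the language of determinantal measures, $f$ is an external field, cf.\ \cite{Lyons}.

\begin{lem}\label{l-weights}
Let $f,g,h$ be weights.

\textup{(a)} $P_f-P$ has finite rank, $P_f$ commutes with every time reversal that commutes with $P$, and $k(P_f,\Lambda)=k$.

\textup{(b)} At $s=0$ we have
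\[
\frac{d}{ds}P_{f+sh}=(1-P_f)hP_f+P_fh(1-P_f),\qquad
\frac{d}{ds}\Tr(gP_{f+sh})=\langle[P_f,g],[P_f,h]\rangle .
\]

\textup{(c)} There is $\lambda_0>0$, depending only on $K$ and $a$, such that $\Lip f\le\lambda_0$ implies
\[
\|P_f\|_*:=\sum_{z\in\ZZ^2}e^{a|z|/2}\sup_x\|P_f(x,x+z)\|\le C .
\]
In this case $\|[P_f,W]\|\le C\Lip W$ and $\|[[P_f,W],W]\|\le C(\Lip W)^2$ for all bounded Lipschitz functions $W$.
\end{lem}

\begin{proof}
(a) The first two claims follow from \eqref{e-Pf}. The third holds because $e^f$ is invertible and preserves supports.

(b) Since $P_{f+sh}=(P_f)_{sh}$, we may differentiate \eqref{e-Pf} with $P_f$ in place of $P$ and $sh$ in place of $f$. The second formula follows from the first and $[P_f,h]=P_fh(1-P_f)-(1-P_f)hP_f$.

(c) The norm $\|\cdot\|_*$ is submultiplicative, invariant under adjoints, and dominates the operator norm. The idempotent $Q=e^fPe^{-f}$ has range $e^f\cK$, and $\|Q-P\|_*\le C\Lip f$ if $\Lip f\le a/4$. Thus $\|Q-Q^*\|_*\le1/2$ for small $\lambda_0$. From $P_fQ=Q$ and $QP_f=P_f$ we obtain the Kerzman--Stein identity $P_f(1+Q-Q^*)=Q$, see \cite{KS}. A Neumann series gives $\|P_f\|_*\le2\|Q\|_*\le C$. A commutator with $W$ multiplies the block at $(x,y)$ by $W(y)-W(x)$, which gives the last claim.
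\end{proof}

Next we consider weights with a step of height $t$ at the boundary of $\Lambda$. The first two bounds depend on nothing but $k$.

\begin{lem}\label{l-step}
Let $f$ be a weight and $\Pi_t=P_{f+t\chi}$ for $t\ge0$.

\textup{(a)} $\|\Pi_t-\Pi_0\|_1\le2k$.

\textup{(b)} $\int_0^\infty\|[\Pi_t,\chi]\|_2^2\,dt\le k$ and $\int_0^\infty\|[\Pi_t,\chi]\|_1\,dt\le\pi k$.

\textup{(c)} If $\vartheta$ is the indicator of a set disjoint from $\Lambda$, then $\|\vartheta(\Pi_t-\Pi_0)\|_2\le2e^{3t}\|\vartheta\Pi_0\chi\|_2$.
\end{lem}

\begin{proof}
(a) The ranges of $\Pi_t$ and $\Pi_0$ both contain $e^f(\Kin\oplus\Kout)$ with codimension $k$. So $\Pi_t-\Pi_0$ is a difference of two projections of rank $k$.

(b) By Lemma \ref{l-weights}(b), $X_t=\chi\Pi_t\chi$ solves $\dot X=2(X-X^2)$. Hence $X_t$ is a function of $X_0$, and its $k$ eigenvalues $\xi_i(t)\in(0,1)$ solve the same scalar equation. The non-zero singular values of $[\Pi_t,\chi]$ are the numbers $\sqrt{\xi_i(1-\xi_i)}$, each taken twice. Therefore
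\[
\|[\Pi_t,\chi]\|_2^2=\sum_{i=1}^k\dot\xi_i,\qquad
\|[\Pi_t,\chi]\|_1=\sum_{i=1}^k\frac{\dot\xi_i}{\sqrt{\xi_i(1-\xi_i)}},
\]
and it remains to integrate.

(c) Put $b=e^{2t}-1$. Let $B$ be the inverse of $\Pi_0+b\Pi_0\chi\Pi_0$ on the range of $\Pi_0$, extended by zero. Then $\|B\|\le1$, $B=\Pi_0-b\Pi_0\chi B$ and $\Pi_t=e^{t\chi}Be^{t\chi}$. As $\vartheta e^{t\chi}=\vartheta$, this gives
\[
\vartheta(\Pi_t-\Pi_0)=\vartheta\Pi_0\chi\,\bigl(e^t-1-bBe^{t\chi}\bigr).\qedhere
\]
\end{proof}

A step weight may correlate distant sites, and for a single weight we have no useful bound on this effect. We obtain one on average, after adding a small slope. For $M>0$ put $m(x)=\max(0,2M-|x|)$ and
\[
g_i(x)=\max\bigl(-m(x),\min(x_i,m(x))\bigr),\qquad i=1,2.
\]
These are weights with $\Lip g_i\le1$, and $g_i(x)=x_i$ for $|x|\le M$. Fix a smooth function $\varphi\ge0$ on $\RR^2$, supported in $\{|\kappa|<\lambda_0/2\}$, with $\int\varphi^2=1$. It depends only on $K$ and $a$. For $t\ge0$ and $|\kappa|<\lambda_0/2$ define
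\begin{gather*}
\Pi=\Pi(t,\kappa):=P_{t\chi+\kappa_1g_1+\kappa_2g_2},\qquad \Pi_0:=\Pi(0,\kappa),\qquad D:=\Pi-\Pi_0,\\
v(t,\kappa):=\|[\Pi,\chi]\|_2^2,\qquad w(t,\kappa):=\|[D,g_1]\|_2^2+\|[D,g_2]\|_2^2 .
\end{gather*}
Lemma \ref{l-weights}(c) applies to $\Pi_0$, with constants independent of $M$.

\begin{lem}\label{l-moment}
$\displaystyle\int_0^\infty\!\!\int\varphi(\kappa)^2\,\frac{w(t,\kappa)}{(1+t)^2}\,d\kappa\,dt\le Ck$.
\end{lem}

\begin{proof}
Let $G_i(t,\kappa)=\Tr(g_iD)$. We differentiate this smooth function in two ways, using Lemma \ref{l-weights}(b).

\smallskip
\textit{Derivative in $\kappa$:} We have
\[
\partial_{\kappa_i}G_i=\|[\Pi,g_i]\|_2^2-\|[\Pi_0,g_i]\|_2^2
=\|[D,g_i]\|_2^2+2\operatorname{Re}\Tr\bigl(D\,[[\Pi_0,g_i],g_i]\bigr).
\]
By Lemmas \ref{l-step}(a) and \ref{l-weights}(c), the last term is at most $Ck$ in modulus. Thus
\begin{equation}\label{e-div}
w\le\partial_{\kappa_1}G_1+\partial_{\kappa_2}G_2+Ck .
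\end{equation}

\textit{Derivative in $t$:} We have $G_i(0,\kappa)=0$ and
\[
\partial_tG_i=\langle[D,g_i],[\Pi,\chi]\rangle+\langle[\Pi_0,g_i],[\Pi,\chi]\rangle .
\]
The first term is bounded by $\sqrt{wv}$ and the second by $C\|[\Pi,\chi]\|_1$. Lemma \ref{l-step}(b) gives
\begin{equation}\label{e-G}
|G_i(t,\kappa)|\le Ck+\int_0^t\sqrt{w(s,\kappa)v(s,\kappa)}\,ds .
\end{equation}

\textit{Conclusion:} Put $\bar w(t)=\int\varphi^2w\,d\kappa$ and $\bar v(t)=\int|\nabla\varphi|^2v\,d\kappa$. By Lemma \ref{l-step}(b), $\int_0^\infty\bar v\,dt\le Ck$. Multiply \eqref{e-div} by $\varphi^2$, integrate by parts in $\kappa$, and insert \eqref{e-G}. The Cauchy--Schwarz inequality in $\kappa$ yields
\[
\bar w(t)\le Ck+4\int_0^t\sqrt{\bar w(s)\bar v(s)}\,ds .
\]
For $t_1<\infty$ the number $I=\int_0^{t_1}\bar w(t)(1+t)^{-2}dt$ is finite. By Fubini's theorem and the Cauchy--Schwarz inequality,
\[
I\le Ck+4\int_0^{t_1}\frac{\sqrt{\bar w(s)\bar v(s)}}{1+s}\,ds\le Ck+C\sqrt{Ik}.
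\]
Hence $I\le Ck$, uniformly in $t_1$.
\end{proof}

\begin{thm}\label{t-average}
Let $P$ be $(K,a)$-local and $L\ge2$. Let $\Lambda$ be a finite set containing all lattice points with $|x|\le L$. Then
\[
\mu:=\inf_{f,V}\|[P_f,V]\|^2\le\frac{C}{\log L}\Bigl(1+\frac{k(P,\Lambda)}{L}\Bigr),
\]
where $f$ runs over all weights and $V$ over all flux functions.
\end{thm}

\begin{proof}
Let $\vartheta$ be the indicator of $\{|x|>M\}$. By Lemma \ref{l-weights}(c), $\|\vartheta\Pi_0\chi\|_2\to0$ as $M\to\infty$, uniformly in $\kappa$. By Lemma \ref{l-step}(c) we can therefore fix $M$ so large that $\vartheta\chi=0$ and
\begin{equation}\label{e-tail}
\|\vartheta D\|_2^2\le1/L\qquad\text{for }0\le t\le L,\ |\kappa|<\lambda_0/2 .
\end{equation}

\textit{The flux functions:} Let $J\ge1$ be an integer. For $j=0,\dots,J-1$ let $s_j$ be the indicator of the sector $\{j\le J\alpha<j+1\}$, and put
\[
\beta_j(s)=\min(1,\max(0,Js-j)),\qquad
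W_j(x)=1+\min\Bigl(1,\frac{|x|}L\Bigr)\bigl(e^{2\pi i\beta_j(\alpha(x))}-1\bigr).
\]
The function $W_j$ is continuous on $\RR^2$ and satisfies $|W_j-1|\le2s_j$. Almost everywhere, $|\nabla W_j|\le2/L+J/L\le3J/L$. Splitting the segment from $x$ to $y$ into pieces which lie in single sectors, we find
\begin{equation}\label{e-W}
\sum_j|W_j(x)-W_j(y)|\le\min\Bigl(4,\frac{3J}L|x-y|\Bigr).
\end{equation}
Write $S=1-\chi$. Then $V_j=\chi+SW_j$ is a flux function, because $|x|>L$ outside $\Lambda$.

\smallskip
\textit{The commutators:} A computation of blocks gives
\[
[\Pi,V_j]=S[\Pi,W_j]S+\chi\Pi S(W_j-1)-(W_j-1)S\Pi\chi .
\]
Inserting $\Pi=\Pi_0+D$ in the first term, we obtain
\begin{equation}\label{e-three}
\|[\Pi,V_j]\|\le\|[\Pi_0,W_j]\|+\|[D,W_j]\|_2+4\|s_jS\Pi\chi\|_2 .
\end{equation}
The first term is at most $CJ/L$ by Lemma \ref{l-weights}(c). As the sectors are disjoint, $\sum_j\|s_jS\Pi\chi\|_2^2\le v$. For the middle term we have
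\[
\sum_j\|[D,W_j]\|_2^2=\sum_{x,y}\|D(x,y)\|_2^2\sum_j|W_j(x)-W_j(y)|^2
\le\frac{9J^2}{L^2}\,w+\frac{32}L .
\]
Here we used \eqref{e-W}, together with $|x-y|^2=\sum_i|g_i(x)-g_i(y)|^2$ if $|x|,|y|\le M$, and with \eqref{e-tail} for all other pairs. Squaring \eqref{e-three} and averaging over $j$ gives
\[
\mu\le C\Bigl(\frac{J^2}{L^2}+\frac{Jw}{L^2}+\frac vJ+\frac1L\Bigr)
\]
for all $J\ge1$, $0\le t\le L$ and $|\kappa|<\lambda_0/2$.

\smallskip
\textit{The average:} For $1\le t\le L$ choose $J=\lceil L/t\rceil$, so that $L/t\le J\le2L/t$. Then
\[
\frac\mu t\le C\Bigl(\frac1{t^3}+\frac{w(t,\kappa)}{Lt^2}+\frac{v(t,\kappa)}L+\frac1{Lt}\Bigr).
\]
Multiply by $\varphi(\kappa)^2$ and integrate over $\kappa$ and over $t\in[1,L]$. The left side becomes $\mu\log L$. By Lemmas \ref{l-moment} and \ref{l-step}(b), the right side is at most $C(1+k/L)$.
\end{proof}

\section{Proofs of the main results}\label{s-PR}

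It remains to compare the upper bound of Theorem \ref{t-average} with the lower bound of Lemma \ref{l-obstruction}.

\begin{proof}[Proof of Theorem \ref{t-levels}]
Moving the origin changes $U$ by a function which vanishes at infinity, hence by a compact operator. This does not affect the indices, so we may assume that $\Lambda=\{-L,\dots,L\}^2$. Let $\widetilde P$ be as in Lemma \ref{l-round}.

For every weight $f$, the projection $\widetilde P_f$ is a finite rank perturbation of $P$ and commutes with the time reversals that commute with $P$. Lemma \ref{l-obstruction} shows that $\|[\widetilde P_f,V]\|\ge1$ for every flux function $V$. Theorem \ref{t-average}, applied to $\widetilde P$, now gives
\[
k(\widetilde P,\Lambda)\ge L\,(C^{-1}\log L-1).
\]
The left side is the number of levels to be estimated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-flat}]
By Lemma \ref{l-cut}, $P$ has at most $24NRL$ entanglement levels in $\{-L,\dots,L\}^2$. If $\ind_2P=1$, this contradicts Theorem \ref{t-levels} for large $L$.
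\end{proof}

\begin{proof}[Proof of Corollary \ref{c-width}]
For $\delta\le\gamma/2$, the spectral projection $P$ in question is $(K,a)$-local with $K$ and $a$ depending only on $R$ and $\gamma$. Fix $L\ge L_0$ with $c\log L>24NR$, and then $\delta\le\gamma/2$ with $(\delta/\gamma)^2<e^{-L}$.

Let $\chi$ be the indicator of $\{-L,\dots,L\}^2$ and put $B=(1-P)\chi P$. Then $B^*B=P\chi P-(P\chi P)^2$. Since $P\chi P$ and $\chi P\chi$ have the same non-zero eigenvalues, the non-zero singular values of $B$ are the numbers $\sqrt{\xi(1-\xi)}$, with $\xi$ an entanglement level.

Let $G$ be the inverse of $H-E$ on the range of $1-P$, so that $\|G\|\le1/\gamma$. From $(H-E)B-B(H-E)=(1-P)[H,\chi]P$ we get
\[
B=G(1-P)[H,\chi]P+GB(H-E)P .
\]
The first term has rank at most $24NRL$, and the second has norm at most $\delta/\gamma$. So at most $24NRL$ levels satisfy $\xi(1-\xi)\ge e^{-L}$. By Theorem \ref{t-levels}, $\ind_2P=0$.
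\end{proof}

\begin{proof}[Proof of Corollary \ref{c-gaps}]
Let $P_1,P_2$ be local projections which commute with $\Theta$ and satisfy $P_1P_2=0$. Then $T(P_1+P_2,U)$ differs from $P_1UP_1+P_2UP_2+1-P_1-P_2$ by a compact operator. By Lemma \ref{l-parity}, $\ind_2(P_1+P_2)=\ind_2P_1+\ind_2P_2$. If the spectrum in $(\lambda,\lambda')$ is finite, it consists of isolated eigenvalues. Each contributes zero by Theorem \ref{t-flat}, so the two indices agree.
\end{proof}

\section{Free fermion systems}\label{s-FF}

A projection $P$ determines a quasi-free state of lattice fermions, in which the range of $P$ is filled. It is local exactly when the two-point function of this state decays exponentially. We explain two consequences of our results for such states. In the periodic case they are contained in \cite{DR,Read}.

\smallskip

We begin with tensor networks. The restriction of the state to $\Lambda$ is a tensor product of two-level states with probabilities $\xi$ and $1-\xi$, where $\xi$ runs over the eigenvalues of $\chi P\chi$ on $\ell^2(\Lambda;\CC^N)$, see \cite{Pes}. Its density matrix thus has rank $2^{k(P,\Lambda)}$. By Theorem \ref{t-levels}, this is at least $2^{cL\log L}$ for large squares of side $2L+1$ if $P$ is non-trivial.

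On the other hand, consider a projected entangled pair state on the square lattice with bond dimensions at most $b$. The density matrix of such a square has rank at most $b^{4(2L+1)}$, however the tensors depend on the site. This bound passes to infinite volume limits, since the rank is lower semicontinuous. We conclude:

\begin{cor}
A quasi-free state given by a local projection with $\ind_2P=1$ is not a projected entangled pair state of bounded bond dimension, periodic or not.
\end{cor}

Now let $H=\sum_xh_x$, where the $h_x$ are uniformly bounded selfadjoint operators and $h_x$ acts on the sites within distance $R/2$ of $x$. Assume that $0$ is in the resolvent set, and let $P$ be the spectral projection onto the negative half line. The associated quadratic Hamiltonian is \emph{frustration-free} if its ground state minimizes every term. Writing $h_x^\pm\ge0$ for the positive and negative parts of $h_x$, this means $\Tr(h_xP)=-\Tr h_x^-$ for all $x$.

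\begin{cor}
If the Hamiltonian is frustration-free and $P$ commutes with a time reversal, then $\ind_2P=0$.
\end{cor}

\begin{proof}
The condition reads $\Tr(h_x^+P)+\Tr(h_x^-(1-P))=0$. Both terms are non-negative, so $h_x^+P=0$ and $h_x^-(1-P)=0$. The operator $H^+=\sum_xh_x^+$ satisfies Assumption \ref{ass}. It vanishes on the range of $P$ and equals $H$ on the orthogonal complement. Hence $P$ is the projection onto $\ker H^+$. It is local, and Theorem \ref{t-flat} applies.
\end{proof}

Theorems \ref{t-flat} and \ref{t-levels} also apply to Bogoliubov--de Gennes operators. In particular they cover helical superconductors (class DIII), whose invariant in the plane is the index $\ind_2$ of the Fermi projection \cite{KK18}.

\section{Aperiodic geometries and non-isolated bands}\label{s-EX}

We first point out that the lattice $\ZZ^2$ is no restriction. Let $\mathcal D\subset\RR^2$ have at most $n$ points in each square $x+[0,1)^2$, $x\in\ZZ^2$. Consider a bounded selfadjoint operator of finite range on $\ell^2(\mathcal D;\CC^2)$ which commutes with the usual spin time reversal, and an isolated eigenvalue $E$.

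Assign each point of $\mathcal D$ to its square. Fill every square up to $n$ points with auxiliary spins, on which the operator acts as $E+1$. The result satisfies Assumption \ref{ass} with $N=2n$ and has the same eigenspace for $E$. Evaluating $U$ at the true positions instead of the lattice points is a compact change. So the eigenspace has $\ZZ_2$ index zero. This includes models with spin-orbit coupling on Penrose tilings, on amorphous Delone sets and on every subgraph of the square lattice, in particular on percolation subgraphs.

\bigskip

Finally we show that neither hypothesis of Theorem \ref{t-flat} can be relaxed much. Finite range cannot be replaced by exponential decay of the hopping terms, as $H=1-P$ shows for any local $P$ with $\ind_2P=1$.

Locality of $P$ cannot be replaced by decay of any fixed polynomial order. The following example is modelled on those of \cite{DR}; see \cite{LWLWS} for a systematic study of such bands. For $n\ge3$ and $q$ in the torus $(\RR/2\pi\ZZ)^2$ put
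\[
r(q)=\sin q_1+i\sin q_2,\qquad s(q)=(2-\cos q_1-\cos q_2)^n .
\]
The $2\times2$ symbol $(s,-r)^*(s,-r)$ defines a periodic operator $h$ of finite range. For $q\ne0$ the kernel of the symbol is spanned by the vector $(r,s)$. The quotient $s/r$ extends to a function of class $C^{2n-2}$ near $q=0$. So the kernels form a line bundle of this class, and the projection $p$ onto $\ker h$ has blocks of size $O(|x-y|^{-(2n-2)})$.

The section $(r,s)$ has a single zero, at $q=0$, and this zero has degree $\pm1$. The Chern number is therefore $\pm1$, and $T(p,U)$ has Fredholm index $\pm1$ by \cite{BES}. Let $\bar h$ be the complex conjugate operator. Then $H=h\oplus\bar h$ commutes with the time reversal $(\psi_1,\psi_2)\mapsto(-\bar\psi_2,\bar\psi_1)$, and the projection $P$ onto its kernel satisfies
\[
\dim\ker T(P,U)=\dim\ker T(p,U)+\dim\ker T(p,U)^*\equiv1\mod2 .
\]
Here the flat band touches a dispersive band at $q=0$. By Theorem \ref{t-flat}, no modification of finite range, periodic or not, can isolate it while keeping both its flatness and its index.

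\end{document}
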